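\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Lop}{\mathcal{L}}
\newcommand{\st}{\mathfrak{s}}
\newcommand{\tr}{\operatorname{tr}_\Sigma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Imaging sound speed and nonlinearity with the periodic JMGT equation:\\
a counterexample and a short proof of a corrected stability theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit Kaltenbacher's local Lipschitz stability theorem for recovering the sound speed and the nonlinearity coefficient in the time-periodic Jordan--Moore--Gibson--Thompson (JMGT) equation from two sources. We show that the theorem is false as stated, so that it has no proof at full strength. We then give a short, elementary proof of a corrected version. It uses a stronger norm for the model residual, observations on the whole boundary, and a period that is long compared with the travel time through the domain. The stability constant is $\exp(C_0/\sqrt\tau)$, where $\tau$ is the relaxation time.
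\end{abstract}

\section{Introduction}
Quantitative ultrasound seeks maps of tissue parameters such as the sound speed and the coefficient of nonlinearity. A periodically driven nonlinear medium responds at all multiples of the driving frequency, which suggests that very few experiments might determine both.

For the JMGT equation, Kaltenbacher stated results of this kind for one coefficient and one source in \cite{K1}, and for both coefficients and two sources in \cite{K}. We refer to \cite{Ksurvey} for a survey and to \cite{RK} for a linearized analysis of the Westervelt equation. The argument in \cite{K} continues the data analytically from the harmonics to the poles of the resolvent and then treats one eigenspace at a time. We know of no other argument for its main result, \cite[Theorem 1.2]{K}.

Our aim was a simpler proof of that result. \emph{This aim cannot be met at full strength, because the stated estimate is false.} What we prove in its place has stronger hypotheses, which are listed after Theorem~\ref{thm:stab}. The proof needs no poles, residues or unique continuation.

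Several of its ideas are borrowed. The all-at-once formulation, the separable reference state, the amplitude modulation and the absorption of the Taylor remainder come from \cite{K1,K}. Testing with plane waves is standard for inverse source problems with many frequencies; see \cite{BLT,CIL}, as well as \cite{IL} for attenuation and \cite{BLZ} for discrete frequencies. Polynomial interpolation is used for such a problem in \cite{QXZZ}. Our Lemma~\ref{lem:sampling} is a weighted, quantitative relative of the sampling theorem of Duffin and Schaeffer \cite{DS}. The kink in our time profile plays the role of the nonzero initial value in \cite{BK,Y}. Stability for inverse problems for the linear equation with initial conditions is proved in \cite{ALMZ,PR}.

\medskip
The model is
\begin{equation}\label{pde}
\tau u_{ttt}+\sigma u_{tt}+\A u+\beta\A u_t+\eta\,(u^2)_{tt}=r_{tt}
\quad\text{in }(0,T)\times\Omega,\qquad u\ \text{$T$-periodic in time},
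\end{equation}
on a smooth bounded domain $\Omega\subset\R^d$, $d\in\{2,3\}$. The constants $\tau,\beta>0$ are known. The squared slowness $\sigma(x)$ and the nonlinearity coefficient $\eta(x)$ are unknown. The operator $\A$ is given by the form $\int_\Omega\nabla u\cdot\nabla w+\int_{\partial\Omega}\gamma uw$ with $\gamma\ge0$, possibly with Dirichlet conditions on part of the boundary. For two sources, the states $u_1,u_2$ are observed on a hypersurface $\Sigma\subset\overline\Omega$.

This paper contains two results:
\begin{itemize}
\item a counterexample to the estimate of \cite{K}, see Section~\ref{sec:counter};
\item a corrected local uniqueness and stability theorem, see Section~\ref{sec:nonlin}, which rests on the linear estimate of Section~\ref{sec:lin}.
\end{itemize}

As in \cite{K}, equation \eqref{pde} is read harmonic by harmonic. Put $\omega=2\pi/T$ and $o_m=im\omega$, and write $u=\Re\sum_{m\ge1}\hat u_me^{o_mt}$. Let $\B(u,v)$ be the product $uv$ minus its time average, and let $\Lop(\sigma)$ act on the $m$th harmonic by
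\[
\Lop_m(\sigma)=\tau o_m+\sigma+\frac{1+\beta o_m}{o_m^2}\,\A .
\]
For $\xi=(\sigma,\eta,u)$ with $u=(u_1,u_2)$, the forward operator of \cite{K} is
\[
F_n^{mod}(\xi)=\Lop(\sigma)u_n+\eta\,\B(u_n,u_n),\qquad F_n^{obs}(\xi)=\tr u_n,\qquad n\in\{1,2\}.
\]

\subsubsection*{Notation}
Let $X^s$ be the domain of $(1+\A)^{s/2}$. (In \cite{K} it is called $H^s(\Omega)$ and normed with $\A^{s/2}$, which is equivalent whenever that gives a norm.) For a Banach space $E$ we set $\|v\|_{h^\varsigma(E)}^2=\sum_{m\ge1}(m\omega)^{2\varsigma}\|\hat v_m\|_E^2$ and
\[
Z(E)=\Bigl\{v\in H^2(0,T;E):\ v(0)=v(T),\ \textstyle\int_0^Tv\,dt=0\Bigr\},
\]
with the norm of $H^2(0,T;E)$. Thus $Z(E)$ differs from $h^2(E)$ in allowing $v'(0)\ne v'(T)$.

For $s\ge0$ we fix an integer $q\ge s$ and put $W=W^{q,\infty}(\Omega)$. By $H^s_*$ and $W_*$ we denote the functions in $H^s(\R^d)$ and $W^{q,\infty}(\R^d)$ that vanish a.e.\ outside $\Omega$. For $s=q=0$ these spaces are just $L^2(\Omega)$ and $L^\infty(\Omega)$. Sobolev norms of pairs are taken componentwise.

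\subsubsection*{Main Results}
Let $s>\frac12$, $0\le\st\le\min\{s,1\}$ and $\mathbb X=X^s\times X^s\times h^\st(X^{s-\st})^2$. Theorem 1.2 of \cite{K} asserts that for some reference point $\xi^0=(\sigma^0,0,u^0)$ and an explicit $C=C(\tau)$,
\begin{equation}\label{claim}
\|\tilde\xi-\xi\|_{\mathbb X}\le C\Bigl(\|F^{mod}(\tilde\xi)-F^{mod}(\xi)\|_{h^\st(X^{s-\st})}
+\|F^{obs}(\tilde\xi)-F^{obs}(\xi)\|_{\mathbb Y^{obs}}\Bigr)
\end{equation}
for all $\xi,\tilde\xi\in U_{1/C}$. Here $U_c$ consists of those $\xi$ with the regularity of $\mathbb X$ for which a sum of Sobolev and Lebesgue norms of
\[
\sigma-\sigma^0,\qquad u_n-u_n^0,\qquad \B(u_n,u_n)-\B(u_n^0,u_n^0),\qquad \eta u_n
\]
is less than $c$. For $\st=0$ the two middle terms are measured in $h^0(W^{s,d/s}\cap L^\infty)$. About the observation norm we only need that $\|0\|_{\mathbb Y^{obs}}=0$.

\begin{theorem}\label{thm:counter}
Let $\tau,\beta,T,c,C>0$, $\Sigma$ and the boundary conditions be arbitrary.
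\begin{itemize}
\item[(a)] If $\st>0$, then \eqref{claim} fails on every nonempty $U_c$, whatever the reference point.
\item[(b)] Let $\st=0$, let $\sigma^0$ be constant and $u^0\in h^0(X^s)^2$. If $u^0\in h^0(W^{s,d/s}(B)\cap L^\infty(B))^2$ for some ball $B\subset\Omega\setminus\Sigma$, then \eqref{claim} fails on $U_c$.
\end{itemize}
\end{theorem}

The assumption in (b) only asks that, on one ball, $u^0$ has the regularity in which $U_c$ measures states. It holds for the separable states $\phi(x)\psi_n(t)$ of \cite{K} as soon as $\phi$ is smooth on some ball.

For the corrected theorem we impose Robin conditions on all of $\partial\Omega$, with smooth $\gamma\ge0$. We take a constant $\sigma^0$ and assume
\begin{equation}\label{ass}
\Sigma=\partial\Omega,\qquad \overline\Omega\subset\{|x|<R\},\qquad
0<\tau\le\tau_0<\beta\sigma^0,\qquad T\sqrt{\beta/\tau_0}\ge6\pi R .
\end{equation}
The last two conditions hold whenever $\tau_0$ is small enough. Fix a real $\phi\in C^\infty(\overline\Omega)$ without zeros and a number $A\in\R\setminus\{0,1\}$. The reference states are
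\begin{equation}\label{ref}
u_1^0=\phi\psi,\quad u_2^0=A\phi\psi,\qquad
\psi(t)=\sum_{m\ge1}\frac{\cos m\omega t}{m^2}=\frac{(\omega t-\pi)^2}{4}-\frac{\pi^2}{12}\quad(0\le t\le T).
\end{equation}
Let $V_\epsilon$ be the set of all $\xi$ whose states have harmonics in $H^1(\Omega)$ and for which
\[
\|\sigma-\sigma^0\|_{W_*}+\|\eta\|_{W_*}+\|u-u^0\|_{Z(W)}<\epsilon .
\]
Define the wave numbers and plane waves
\[
k_m=m\omega\Bigl(\frac{\sigma^0+\tau o_m}{1+\beta o_m}\Bigr)^{1/2}\ \text{(principal root)},\qquad
e_{m,\theta}(x)=e^{-ik_m\theta\cdot x},\quad\theta\in S^{d-1}.
\]
We measure boundary data $p=(p_n)$ by
\begin{equation}\label{obs}
\|p\|_{obs}^2=\sum_n\sum_{m\ge1}m^{2s+d+1}\int_{S^{d-1}}
\Bigl|\int_{\partial\Omega}\hat p_{n,m}\,(\partial_\nu+\gamma)e_{m,\theta}\,dS\Bigr|^2d\theta .
\end{equation}

\begin{theorem}\label{thm:stab}
Let $s\ge0$ and assume \eqref{ass} and \eqref{ref}. There is $C_0>0$, independent of $\tau\in(0,\tau_0]$, such that with $C(\tau)=\exp(C_0/\sqrt\tau)$ all $\xi,\tilde\xi\in V_{1/C(\tau)}$ satisfy
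\begin{equation}\label{stab}
\begin{aligned}
&\|\tilde\sigma-\sigma\|_{H^s_*}+\|\tilde\eta-\eta\|_{H^s_*}+\|\tilde u-u\|_{h^2(X^s)}\\
&\qquad\le C(\tau)\Bigl(\|F^{mod}(\tilde\xi)-F^{mod}(\xi)\|_{Z(H^s_*)}+\|F^{obs}(\tilde\xi)-F^{obs}(\xi)\|_{obs}\Bigr).
\end{aligned}
\end{equation}
In particular, $F$ is injective on $V_{1/C(\tau)}$.
\end{theorem}

Up to a constant, the left side of \eqref{stab} dominates that of \eqref{claim} for all admissible $s$ and $\st$. The statement departs from \cite{K} in four ways.
\begin{itemize}
\item The norm of the model residual is stronger. Some change is forced by Theorem~\ref{thm:counter}.
\item We assume \eqref{ass}. Some lower bound on $T\sqrt{\beta/\tau}$ is necessary (Remark~\ref{rem:period}).
\item The neighborhood is defined by stronger norms. For $q\ge1$ it fixes the coefficients on $\partial\Omega$.
\item The observation norm and the formula for $C(\tau)$ are different.
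\end{itemize}
We make no claim about uniqueness from partial data, about sources confined to the boundary, or about the quasi-reversibility theorem that \cite{K} derives from \eqref{claim}.

\section{Failure of the original estimate: proof of Theorem~\ref{thm:counter}}\label{sec:counter}

Take a ball $B\subset\Omega$, in case (b) the given one, and a real $\chi\in C_c^\infty(B)\setminus\{0\}$. Put
\[
a_N(x)=N^{-s}\chi(x)\cos(Nx_1).
\]
For $\varsigma\ge0$, multiplication by an element of $C_c^\infty(\Omega)$ is bounded from $X^\varsigma$ to $H^\varsigma(\R^d)$ and back. This is interior elliptic regularity for even integers $\varsigma$, and follows by interpolation otherwise. Multiplication by $e^{\pm iNx_1}$ translates the Fourier transform, so its norm on $H^\varsigma(\R^d)$ is at most $(1+N)^\varsigma$. The same translation shows that $\|a_N\|_{H^s(\R^d)}\to\|\chi\|_{L^2}/\sqrt2$. Hence there are $c_1,c_2>0$ such that, for large $N$ and all $w$,
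\begin{equation}\label{aN}
\|a_N\|_{X^s}\ge c_1,\qquad \|a_Nw\|_{h^\st(X^{s-\st})}\le c_2N^{-\st}\|w\|_{h^\st(X^{s-\st})}.
\end{equation}

\emph{(a)} Let $\xi=(\sigma,\eta,u)\in U_c$. For fixed $N$ and small $\epsilon>0$, the point $\tilde\xi=(\sigma+\epsilon a_N,\eta,u)$ also lies in $U_c$. The two points have the same observations, and $F^{mod}(\tilde\xi)-F^{mod}(\xi)=\epsilon a_Nu$. So \eqref{claim} and \eqref{aN} would give
\[
c_1\le Cc_2N^{-\st}\|u\|_{h^\st(X^{s-\st})},
\]
which is false for large $N$.

\emph{(b)} Choose $w$ with finitely many harmonics, each a finite combination of eigenfunctions of $\A$, such that $Cc_2\|u^0-w\|_{h^0(X^s)}\le c_1/2$. Define $v$ by
\[
\hat v_{n,m}=-\frac{o_m^2}{(1+\beta o_m)N^2}\,a_N\hat w_{n,m}\in C_c^\infty(B).
\]
With $g=\chi\hat w_{n,m}$ we compute
\[
\Lop_m(\sigma^0)\hat v_{n,m}+a_N\hat w_{n,m}
=(\tau o_m+\sigma^0)\hat v_{n,m}+N^{-s-2}\bigl(\cos(Nx_1)\Delta g-2N\sin(Nx_1)\partial_1g\bigr),
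\]
which is $O(1/N)$ in $X^s$.

By the assumption on $u^0$, the point $\tilde\xi=\xi^0+\epsilon(a_N,0,v)$ lies in $U_c$ for fixed $N$ and small $\epsilon$. It has the same observations as $\xi^0$, and
\[
F^{mod}(\tilde\xi)-F^{mod}(\xi^0)=\epsilon\bigl(\Lop(\sigma^0)v+a_Nu^0\bigr)+\epsilon^2a_Nv .
\]
Divide \eqref{claim} by $\epsilon$ and let $\epsilon\to0$. This gives
\[
c_1\le C\|\Lop(\sigma^0)v+a_Nw\|_{h^0(X^s)}+C\|a_N(u^0-w)\|_{h^0(X^s)}\le O(1/N)+c_1/2,
\]
which is again false for large $N$.\qed

\begin{remark}[where the earlier argument breaks]
The proof in \cite{K} needs the matrices $\widetilde{\mathfrak M}(\mathfrak p_\ell)$ to have uniformly bounded inverses at the poles $\mathfrak p_\ell$ \cite[Remark 3.3]{K}. Their entries are multiples of $\int_0^T\psi^je^{-\mathfrak p_\ell t}dt$, $j=1,2$, for a time profile $\psi\in L^4(0,T)$. As $\Re\mathfrak p_\ell$ is bounded and $|\Im\mathfrak p_\ell|\to\infty$, these entries tend to zero by the Riemann--Lebesgue lemma. So no profile has the required property.

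Moreover, the harmonics do not determine the residues of an interpolant. The function $(e^{-oT}-1)/(o-\mathfrak p_\ell)$ vanishes at every $o_m$ but has a nonzero residue at $\mathfrak p_\ell$.
\end{remark}

\section{Stability of the linearized problem}\label{sec:lin}

From now on we assume \eqref{ass} and abbreviate $\Lop_m=\Lop_m(\sigma^0)$. We write $x\lesssim y$ if $x\le e^{C/\sqrt\tau}y$ with $C$ independent of $\tau\in(0,\tau_0]$, of $m$ and of the functions being estimated. Constants and powers of $1/\tau$ are factors of this kind. We use the standard embeddings and bounded products
\begin{equation}\label{sob}
H^s_*\subset X^s\subset H^s(\Omega),\qquad W\cdot H^s_*\subset H^s_*,\qquad
W_*\cdot H^s(\Omega)\subset H^s_*,\qquad W\cdot H^s(\Omega)\subset H^s(\Omega).
\end{equation}
They follow from elliptic regularity and the Leibniz rule for integer indices (even ones for the embeddings), and by interpolation in general.

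The definition of $k_m$ means that
\begin{equation}\label{helm}
\Lop_m=\frac{1+\beta o_m}{o_m^2}\,(\A-k_m^2).
\end{equation}
We first determine the \textbf{location of the wave numbers}. Set $\kappa=\omega\sqrt{\tau/\beta}$ and $L=\sigma^0/\sqrt{\beta\tau}$. By \eqref{ass}, $R\kappa\le\frac13$.

\begin{lemma}\label{lem:k}
For all $m,m'\ge1$ we have $|k_m-m\kappa|\le L$ and $|k_m-k_{m'}|\ge\frac\kappa2|m-m'|$.
\end{lemma}
\begin{proof}
We have $k_m=k(m\omega)$, where $k(\mu)=\mu\sqrt y$ and
\[
y=\frac{\sigma^0+i\tau\mu}{1+i\beta\mu}=\frac\tau\beta+\frac{\sigma^0-\tau/\beta}{1+i\beta\mu}.
\]
Thus $\Re y\ge\tau/\beta$ and $|y-\tau/\beta|\le\sigma^0/(\beta\mu)$. Dividing the latter by $|\sqrt y+\sqrt{\tau/\beta}|\ge\sqrt{\tau/\beta}$ gives the first bound. The logarithmic derivative of $|k|=\mu\,((\sigma^0)^2+\tau^2\mu^2)^{1/4}(1+\beta^2\mu^2)^{-1/4}$ is at least $1/(2\mu)$. Hence $\frac{d}{d\mu}|k|\ge\frac12|y|^{1/2}\ge\frac12\sqrt{\tau/\beta}$, which gives the second.
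\end{proof}

The main step is to \textbf{recover a function from its plane wave moments}. For complex valued $f\in H^s_*$ let
\[
|f|_m^2=m^{2s+d-1}\int_{S^{d-1}}\Bigl|\int_\Omega f\,e_{m,\theta}\,dx\Bigr|^2d\theta .
\]

\begin{lemma}\label{lem:sampling}
We have $\|f\|_{H^s_*}^2\lesssim\sum_{m\ge1}|f|_m^2\lesssim\|f\|_{H^s_*}^2$.
\end{lemma}
\begin{proof}
Let $G(z,\theta)=\int f(x)e^{-iz\theta\cdot x}dx$, which is entire in $z$. For functions on $(0,\infty)\times S^{d-1}$ put
\[
\|g\|_\circ^2=(2\pi)^{-d}\int_0^\infty\!\!\int_{S^{d-1}}|g(\rho,\theta)|^2(1+\rho^2)^s\rho^{d-1}\,d\theta\,d\rho ,
\]
so that $\|G\|_\circ=\|f\|_{H^s_*}$ by polar coordinates.

The derivative $\partial_z^lG(\rho,\theta)$ is $(-i)^l$ times the contraction of the unit tensor $\theta^{\otimes l}$ with the Fourier transform of $x^{\otimes l}f$ at $\rho\theta$. Choose a smooth cutoff that equals $1$ on $\Omega$ and is supported in $\{|x|\le R'\}$ with $R'<R$. Its product with $x^{\otimes l}$ has $W^{q,\infty}$ norm $O((1+l)^qR'^{\,l})=O(R^l)$. Therefore
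\[
\|\partial_z^lG\|_\circ\le\|x^{\otimes l}f\|_{H^s(\R^d)}\le C_1R^l\|f\|_{H^s_*},
\]
with $C_1$ independent of $l$ and $\tau$. Taylor expansion at $\rho$ now shows that
\begin{equation}\label{max}
M_{N,r}(\rho,\theta):=\max_{|z-\rho|\le r}|\partial_z^NG(z,\theta)|
\quad\text{satisfies}\quad \|M_{N,r}\|_\circ\le C_1R^Ne^{Rr}\|f\|_{H^s_*}.
\end{equation}

\emph{Upper bound.} Let $I_m=((m-1)\kappa,m\kappa]$. For $\rho\in I_m$, Lemma~\ref{lem:k} gives $|G(k_m,\theta)|\le M_{0,L+\kappa}(\rho,\theta)$. Since $m^{2s+d-1}\lesssim\int_{I_m}(1+\rho^2)^s\rho^{d-1}d\rho$ and $e^{R(L+\kappa)}\lesssim1$, the upper bound follows from \eqref{max}.

\emph{Lower bound.} Put $J=\lfloor1/(3R\kappa)\rfloor\ge1$, $\delta=J\kappa$ and $b=\lceil L/\delta\rceil$. Then $\frac16\le R\delta\le\frac13$ and $b=O(\tau^{-1/2})$. For $\rho\in I_m$, let $P(\rho,\theta)$ be the value at $\rho$ of the polynomial of degree less than $N$ that interpolates $G(\cdot,\theta)$ at
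\[
z_j=k_{m+(j-1)J},\qquad j=1,\dots,N.
\]
By Lemma~\ref{lem:k},
\begin{equation}\label{nodes}
|z_j-\rho|\le(b+j)\delta,\qquad |z_i-z_j|\ge\tfrac\delta2|i-j|,\qquad\text{and also}\qquad
\prod_{j=1}^N(b+j)\le N!\,2^{N+b}.
\end{equation}
By the Hermite--Genocchi formula, the interpolation error is at most $\frac1{N!}\prod_j|\rho-z_j|$ times the maximum of $|\partial_z^NG|$ on the convex hull of $\rho,z_1,\dots,z_N$. So $|G-P|\le\delta^N2^{N+b}M_{N,(N+b)\delta}$, and \eqref{max} yields
\[
\|G-P\|_\circ\le C_1\bigl(2e^{1/3}\bigr)^b\bigl(\tfrac23e^{1/3}\bigr)^N\|f\|_{H^s_*}.
\]
As $\frac23e^{1/3}<1$, we can choose $N=O(\tau^{-1/2})$ so that the right side is at most $\frac12\|f\|_{H^s_*}$. Then $\|f\|_{H^s_*}\le2\|P\|_\circ$.

By \eqref{nodes}, the $j$th Lagrange basis polynomial has modulus at $\rho$ at most
\[
\frac{\delta^{N-1}N!\,2^{N+b}}{(\delta/2)^{N-1}(j-1)!\,(N-j)!}\le2^{4N+b}\lesssim1 .
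\]
On $I_m$ we have $(1+\rho^2)^s\rho^{d-1}\lesssim m^{2s+d-1}$, and the indices of all nodes are at least $m$. Hence
\[
\|P\|_\circ^2\lesssim\sum_{m\ge1}\sum_{j=1}^N|f|_{m+(j-1)J}^2\le N\sum_{m\ge1}|f|_m^2 .\qedhere
\]
\end{proof}

Damping allows us to \textbf{control the state}.

\begin{lemma}\label{lem:res}
Every $\Lop_m$ is invertible, and $\sum_{m\ge1}\|\Lop_m^{-1}f\|_{X^s}^2\lesssim\|f\|_{X^s}^2$.
\end{lemma}
\begin{proof}
On the eigenspace of an eigenvalue $\lambda\ge0$ of $\A$, the operator $\Lop_m$ is multiplication by
\[
\ell_m=\sigma^0-\lambda/\mu^2+i\,(\tau\mu-\beta\lambda/\mu),\qquad\mu=m\omega .
\]
Since $\Re\ell_m-\Im\ell_m/(\beta\mu)=\sigma^0-\tau/\beta$, we have $|\ell_m|\ge c_0:=(\sigma^0-\tau_0/\beta)/(1+\frac1{\beta\omega})>0$. Also, $\Im\ell_m$ increases by at least $\tau\omega$ from each $m$ to the next. So for each integer $j\ge0$, at most two $m$ satisfy $j\tau\omega\le|\Im\ell_m|<(j+1)\tau\omega$. Thus
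\[
\sum_m|\ell_m|^{-2}\le2c_0^{-2}+2\sum_{j\ge1}(j\tau\omega)^{-2}\lesssim1
\]
uniformly in $\lambda$. Expanding $f$ in eigenfunctions completes the proof.
\end{proof}

Both estimates \textbf{extend to time dependent sources}.

\begin{lemma}\label{lem:Z}
For $r\in Z(H^s_*)$,
\[
\sum_{m\ge1}|m^2\hat r_m|_m^2+\sum_{m\ge1}\|\Lop_m^{-1}(m^2\hat r_m)\|_{X^s}^2\lesssim\|r\|_{Z(H^s_*)}^2 .
\]
\end{lemma}
\begin{proof}
Let $f_0=(r'(T)-r'(0))/(\pi\omega)$. Since $\psi'(T)-\psi'(0)=\pi\omega$, the function $r-\psi f_0$ is periodic together with its first derivative. By Parseval's identity,
\[
m^2\hat r_m=f_0+f_m,\qquad\text{with}\quad\sum_{m\ge0}\|f_m\|_{H^s_*}^2\lesssim\|r\|_{Z(H^s_*)}^2 .
\]
Apply the upper bound of Lemma~\ref{lem:sampling} and Lemma~\ref{lem:res} to $f_0$. For $f_m$ with $m\ge1$, apply them again and keep only the $m$th term of each sum.
\end{proof}

The two profiles $g=\psi$ and $g=\B(\psi,\psi)$ belong to $Z(\R)$ and satisfy
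\begin{equation}\label{g}
\hat g_m\ge\frac1{4m^2}.
\end{equation}
Indeed, the $m$th harmonic of $\psi^2$ is $\frac12\sum_{j<m}\hat\psi_j\hat\psi_{m-j}+\sum_{j\ge1}\hat\psi_j\hat\psi_{m+j}\ge\hat\psi_1\hat\psi_{m+1}=(m+1)^{-2}$.

\begin{proposition}\label{prop:lin}
Let $g$ be one of these profiles, $a\in H^s_*$ and $r\in Z(H^s_*)$. If $\hat v_m\in H^1(\Omega)$ and $\Lop_m\hat v_m+\hat g_ma=\hat r_m$ for all $m\ge1$, then
\[
\|a\|_{H^s_*}+\|v\|_{h^2(X^s)}\lesssim\|r\|_{Z(H^s_*)}+\|\tr v\|_{obs}.
\]
\end{proposition}
\begin{proof}
Since $-\Delta e_{m,\theta}=k_m^2e_{m,\theta}$, Green's formula and \eqref{helm} give
\[
\int_\Omega(\hat r_m-\hat g_ma)\,e_{m,\theta}\,dx
=\frac{1+\beta o_m}{o_m^2}\int_{\partial\Omega}\hat v_m\,(\partial_\nu+\gamma)e_{m,\theta}\,dS .
\]
The modulus of the prefactor is comparable to $1/m$, so \eqref{obs} yields
\begin{equation}\label{green}
\|\tr v\|_{obs}^2\lesssim\sum_m|m^2(\hat r_m-\hat g_ma)|_m^2\lesssim\|\tr v\|_{obs}^2 .
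\end{equation}
By \eqref{g}, $\frac14|a|_m\le|m^2\hat r_m|_m+|m^2(\hat r_m-\hat g_ma)|_m$. Square and sum over $m$. The lower bound of Lemma~\ref{lem:sampling}, Lemma~\ref{lem:Z} and \eqref{green} then give the estimate for $a$. Finally, $\hat v_m=\Lop_m^{-1}(\hat r_m-\hat g_ma)$, so Lemma~\ref{lem:Z} applied to $r-ga$ gives the estimate for $v$.
\end{proof}

\begin{remark}[the observation norm]
By \eqref{green} and Lemma~\ref{lem:Z}, $\|\tr v\|_{obs}\lesssim\|r\|_{Z(H^s_*)}+\|a\|_{H^s_*}$. So the data term is always finite in Proposition~\ref{prop:lin}. It is also dominated by an ordinary Sobolev norm. Lemma~\ref{lem:k} gives $|(\partial_\nu+\gamma)e_{m,\theta}|\lesssim m$ on $\partial\Omega$, and hence $\|p\|_{obs}\lesssim\|p\|_{h^{s+(d+3)/2}(L^2(\partial\Omega))}$.
\end{remark}

\section{Local uniqueness and stability: proof of Theorem~\ref{thm:stab}}\label{sec:nonlin}

Let $\xi,\tilde\xi\in V_\epsilon$ with $\epsilon\le1$. Denote the bracket on the right of \eqref{stab} by $\mathcal D$, which we may assume finite, and the left side by $\mathcal E$. Put $\dot\sigma=\tilde\sigma-\sigma$, $\dot\eta=\tilde\eta-\eta$ and $v=\tilde u-u$. Subtracting the two models gives
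\begin{equation}\label{diff}
\Lop(\sigma^0)v_n+A^{n-1}\psi\,\phi\dot\sigma+A^{2n-2}\B(\psi,\psi)\,\phi^2\dot\eta
=r_n:=F_n^{mod}(\tilde\xi)-F_n^{mod}(\xi)-Q_n,
\end{equation}
where
\[
Q_n=\dot\sigma(\tilde u_n-u_n^0)+(\sigma-\sigma^0)v_n
+\dot\eta\,\B(\tilde u_n+u_n^0,\tilde u_n-u_n^0)+\eta\,\B(\tilde u_n+u_n,v_n).
\]

We first \textbf{estimate the remainder}. By the Leibniz rule and the embedding $H^2(0,T)\subset C^1[0,T]$, every bounded product $E_1\times E_2\to E_3$ makes $\B:Z(E_1)\times Z(E_2)\to Z(E_3)$ bounded. Each term of $Q_n$ contains one factor of size less than $\epsilon$ in $W_*$ or $Z(W)$. Hence \eqref{sob} gives
\begin{equation}\label{Q}
\|Q_n\|_{Z(H^s_*)}\lesssim\epsilon\bigl(\|\dot\sigma\|_{H^s_*}+\|\dot\eta\|_{H^s_*}+\|v\|_{Z(H^s(\Omega))}\bigr)\lesssim\epsilon\,\mathcal E ,
\end{equation}
and the middle expression is finite by the definition of $V_\epsilon$.

Next we \textbf{separate the two coefficients}. Linear combinations of the two equations \eqref{diff} read
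\begin{align*}
\Lop(\sigma^0)(A^2v_1-v_2)+\psi\,(A^2-A)\phi\dot\sigma&=A^2r_1-r_2,\\
\Lop(\sigma^0)(v_2-Av_1)+\B(\psi,\psi)\,(A^2-A)\phi^2\dot\eta&=r_2-Ar_1 .
\end{align*}
Apply Proposition~\ref{prop:lin} to each line. Since $A^2-A\ne0$ and $1/\phi\in W$, we obtain
\[
\mathcal E\lesssim\mathcal D+\|Q\|_{Z(H^s_*)}<\infty .
\]
By \eqref{Q}, it follows that $\mathcal E\le K(\mathcal D+\epsilon\mathcal E)$ with $K=e^{C/\sqrt\tau}$. Choose $C_0$ so that $C(\tau)\ge2K$ for all $\tau\le\tau_0$. For $\epsilon=1/C(\tau)$ the last term is absorbed, and $\mathcal E\le C(\tau)\mathcal D$.\qed

\begin{remark}[the neighborhood contains physical solutions]
Fix the two interior sources $F_n^{mod}(\xi^0)$, the second of which is $A$ times the first. Let $\varsigma>q+d/2$ be an integer, and let $\sigma-\sigma^0,\eta\in C_c^\infty(\Omega)$ be small in $C^\varsigma$. For $u_n=u_n^0+w$, the model equation becomes
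\[
w=-\Lop(\sigma^0)^{-1}\bigl((\sigma-\sigma^0)(u_n^0+w)+\eta\,\B(u_n^0+w,u_n^0+w)\bigr).
\]
The space $H^\varsigma(\Omega)$ is an algebra embedded in $W$. By Lemma~\ref{lem:Z} with $s=\varsigma$, the right side is therefore a contraction of a small ball of $h^2(X^\varsigma)$. Its fixed points give $\xi\in V_{1/C(\tau)}$. Any two coefficient pairs of this kind are thus compared by \eqref{stab} with zero model residual.
\end{remark}

\begin{remark}[a condition on the period is necessary]\label{rem:period}
Drop the last condition in \eqref{ass} and put $c_\infty=\sqrt{\beta/\tau}$. Suppose that $\Omega$ contains a closed ball $B$ of radius $c_\infty T+\varrho$ with $\varrho>0$. Then \eqref{stab} fails for every constant, in every neighborhood $V_\epsilon$.

To see this, let
\[
D(\lambda)=\prod_{j=1}^3\bigl(1-e^{Tp_j(\lambda)}\bigr),
\]
where the $p_j(\lambda)$ are the roots of $\tau p^3+\sigma^0p^2+(1+\beta p)\lambda$. Being symmetric in the roots, $D$ is entire, and it is real on $\R$. It vanishes at each $k_m^2$, where $o_m$ is a root. It does not vanish for $\lambda>0$, because $\ell_m\ne0$ in the proof of Lemma~\ref{lem:res}. For large $|\lambda|$ the roots are $O(1)$ and $\pm ic_\infty\sqrt\lambda+O(1)$. Since $|\Im\sqrt{\zeta\cdot\zeta}|\le|\Im\zeta|$, we obtain
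\[
|D(\zeta\cdot\zeta)|\le Ce^{c_\infty T|\Im\zeta|},\qquad\zeta\in\mathbb C^d .
\]

Take a real test function $\chi\ne0$ supported within distance $\varrho$ of the center of $B$, with Fourier transform $\mathcal F\chi$. By the Paley--Wiener theorem,
\[
D(\zeta\cdot\zeta)\,\mathcal F\chi(\zeta)\qquad\text{and}\qquad
\frac{D(\zeta\cdot\zeta)}{\zeta\cdot\zeta-k_m^2}\,\mathcal F\chi(\zeta)
\]
are the Fourier transforms of smooth functions supported in $B$. The first of these is a real function $a\ne0$, and the second is $(\A-k_m^2)^{-1}a$.

Hence $v_n=-A^{n-1}\Lop(\sigma^0)^{-1}(\psi a)$ vanishes on $\Sigma$. It lies in every $h^2(X^\varsigma)$ by Lemma~\ref{lem:res}, whose proof does not use the dropped condition. The points $\xi^0$ and $\xi^0+\epsilon'(a/\phi,0,v)$ have the same observations, and their distance is of order $\epsilon'$. Their model residuals differ only by $\epsilon'^2av/\phi$, so \eqref{stab} fails as $\epsilon'\to0$. Note that $(a/\phi,0,v)$ lies in the kernel of $F'(\xi^0)$. The linearized injectivity asserted in \cite[Proposition 2.2]{K} therefore also fails for such periods.
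\end{remark}

\begin{thebibliography}{99}
\bibitem{ALMZ} R.~Arancibia, R.~Lecaros, A.~Mercado and S.~Zamorano, \emph{An inverse problem for Moore--Gibson--Thompson equation arising in high intensity ultrasound}, arXiv:2001.07673.
\bibitem{BLZ} G.~Bao, P.~Li and Y.~Zhao, \emph{Stability for the inverse source problems in elastic and electromagnetic waves}, arXiv:1703.03890.
\bibitem{BLT} G.~Bao, J.~Lin and F.~Triki, \emph{A multi-frequency inverse source problem}, J.~Differential Equations 249 (2010), 3443--3465.
\bibitem{BK} A.~L.~Bukhgeim and M.~V.~Klibanov, \emph{Global uniqueness of a class of multidimensional inverse problems}, Soviet Math.\ Dokl.\ 24 (1981), 244--247.
\bibitem{CIL} J.~Cheng, V.~Isakov and S.~Lu, \emph{Increasing stability in the inverse source problem with many frequencies}, J.~Differential Equations 260 (2016), 4786--4804.
\bibitem{DS} R.~J.~Duffin and A.~C.~Schaeffer, \emph{A class of nonharmonic Fourier series}, Trans.\ Amer.\ Math.\ Soc.\ 72 (1952), 341--366.
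\bibitem{IL} V.~Isakov and S.~Lu, \emph{Increasing stability in the inverse source problem with attenuation and many frequencies}, SIAM J.\ Appl.\ Math.\ 78 (2018), 1--18.
\bibitem{K1} B.~Kaltenbacher, \emph{Acoustic nonlinearity parameter tomography with the Jordan-Moore-Gibson-Thompson equation in frequency domain}, arXiv:2502.05810.
\bibitem{K} B.~Kaltenbacher, \emph{Imaging nonlinearity coefficient and sound speed with the JMGT equation in frequency domain}, arXiv:2512.18431.
\bibitem{Ksurvey} B.~Kaltenbacher, \emph{On the Jordan-Moore-Gibson-Thompson equation of nonlinear acoustics}, arXiv:2604.06340.
\bibitem{PR} B.~Palacios and A.~Rodr\'iguez, \emph{An inverse problem for the Moore--Gibson--Thompson equation: injectivity and stability}, arXiv:2610.26760.
\bibitem{QXZZ} D.~Qiu, X.~Xu, R.~Zhao and Y.~Zhao, \emph{Stability for a multi-frequency inverse source problem in diffusion-based tomography}, arXiv:2611.22501.
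\bibitem{RK} B.~Rainer and B.~Kaltenbacher, \emph{Multi parameter identification in the nonlinear periodic Westervelt equation}, arXiv:2605.15946.
\bibitem{Y} M.~Yamamoto, \emph{Stability, reconstruction formula and regularization for an inverse source hyperbolic problem by a control method}, Inverse Problems 11 (1995), 481--496.
\end{thebibliography}

\end{document}
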